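# Universal scaling law for impurities in a bosonic Josephson junction: when position measurement is a phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a scaling law for the ground-state fidelity susceptibility of $N$ bosons and $M$ impurities that tunnel in a double well with hopping energies $J$ and $K$. These four parameters enter the critical behavior only through one effective size, $L=\sqrt{J^2+K^2}/(K/N+J/M)$. Near the transition the susceptibility is $4(2L)^{4/3}$ times a fixed function defined by the quartic oscillator. The relative error vanishes uniformly in all four parameters and in the scaling variable. The susceptibility peak diverges if and only if $L$ does, and it then lies on the symmetry-broken side. For one impurity this proves the exponents $\mu=4/3$, $\nu=3/2$, $\alpha_-=2$ and $\alpha_+=1/2$ reported by Mumford and O'Dell and determines their amplitudes. The Dicke, Rabi and Lipkin-Meshkov-Glick models are cases of the same theorem.

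## I. Introduction

An impurity that shares a double well with a cloud of bosons can push the cloud to one side, so that the boson imbalance records where the impurity is [1–3]. Mumford and O'Dell [4] interpreted the onset of this imbalance as a quantum phase transition and studied it with the fidelity susceptibility (FS). Numerically they found a peak of height $N^{4/3}$ and width $N^{-2/3}$. For equal hopping parameters, a Gaussian approximation gave the exponents $2$ and $1/2$ on the two sides of the peak. They concluded that the model shares a universality class with the Dicke and Lipkin-Meshkov-Glick (LMG) models.

The same peak exponent has been found numerically in the LMG [5], Dicke [6] and Rabi [7] models. Finite-size exponents of the Dicke model also follow from a $1/N$ expansion and a scaling hypothesis [8]. The accepted explanation is a reduction to a quartic oscillator. Liberti, Plastina and Piperno derived it for the Dicke model with a slow field [9], and with a fast field together with the LMG model [10]. Related treatments exist for attractive bosons [11], the Rabi model [12,13] and a central spin [14]. In particular, Liu *et al.* [13] obtained universal scaling functions for the field quadratures.

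These derivations use adiabatic, continuum or truncated perturbative approximations. On the rigorous side, Manai and Warzel [15] determined the low-energy spectrum of a single collective spin at nondegenerate classical minima, which excludes the critical point. Batchelor and Li [16] obtained a level-counting law for the quartic crossover of the Rabi model. We know of no proof of the critical scaling of the FS in any of these models.

Here we prove one scaling law for all of them. The quartic oscillator and the adiabatic potential are taken from the works above. What is new is:

- the effective size for arbitrary particle numbers and frequency ratio;
- a proof that is uniform in these parameters and across the whole crossover between the phases;
- a necessary and sufficient condition for the FS to diverge.

There are two obstacles. The impurity may be a spin $1/2$, so a large-spin expansion is unavailable. Its frequency may also be comparable to that of the bosons, in which case nonadiabatic energies exceed the critical gap.

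Section II defines the model and Sec. III the FS. Section IV states the results, Sec. V proves them, and Sec. VI discusses them. The longer estimates are in the appendices.

## II. Model

We consider $N$ bosons and $M$ bosonic impurities with Hamiltonian

$$\hat H=-J\hat B-K\hat A+\frac W2\,\Delta\hat N\,\Delta\hat M ,\qquad J,K>0. \tag{1}$$

Here $\hat B=\hat b_L^\dagger\hat b_R+\hat b_R^\dagger\hat b_L$ and $\Delta\hat N=\hat b_R^\dagger\hat b_R-\hat b_L^\dagger\hat b_L$, while $\hat A$ and $\Delta\hat M$ are the impurity counterparts. Define

$$W_c=2\sqrt{\frac{JK}{NM}},\qquad \lambda=\frac W{W_c},\qquad L=\frac{\sqrt{J^2+K^2}}{K/N+J/M}. \tag{2}$$

The model of Ref. [4] has $M=1$ and $K=NJ^a$. Then $W_c=2\sqrt{JJ^a}$, the value used in the numerical work there.

Equations (1) and (2) are symmetric in the two species, so we may assume $r=J/K\le1$. Introduce spins of lengths $s=N/2$ and $t=M/2$ by $S_z=\hat B/2$, $S_x=\Delta\hat N/2$, $T_z=\hat A/2$ and $T_x=-\Delta\hat M/2$. Up to a constant, and in units of $2J$,

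$$H(\lambda)=n_1+\frac{n_2}{r}-\frac{\lambda}{\sqrt r}XY , \tag{3}$$

where $n_1=s-S_z$, $n_2=t-T_z$, $X=S_x/\sqrt s$ and $Y=T_x/\sqrt t$. We also write $\Pi=T_y/\sqrt t$ and

$$a=\frac1s,\qquad b=\frac rt,\qquad \eta=a+b,\qquad\text{so that}\qquad L=\frac{2\sqrt{1+r^2}}{\eta}. \tag{4}$$

We embed each spin in an oscillator Fock space through the eigenstates of $n_1$ or $n_2$. The operator $(Y+i\Pi)/\sqrt2$ takes $|n+1\rangle$ to $\sqrt{(n+1)(1-n/2t)}\,|n\rangle$. Consequently

$$\|(Y+i\Pi)u\|^2\le2\langle u,n_2u\rangle,\qquad \Pi^2\le 2n_2+1. \tag{5}$$

The limit models are as follows. Setting $M=\infty$ in Eq. (1), at fixed $\lambda$, turns the impurities into an oscillator and gives the Dicke model. If also $N=1$, it is the Rabi model. At $r=0$ we define $H=n_1-\lambda^2X^2/2$, the LMG model.

In the left-right Fock basis, Eq. (1) is irreducible with nonpositive off-diagonal elements. By the Perron-Frobenius theorem its ground state $\psi_0$, of energy $E_0$, is unique. It is even under the exchange of wells, $(-1)^{n_1+n_2}$.

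## III. Fidelity susceptibility

We use the dimensionless FS $\chi$, defined by

$$|\langle\psi_0(\lambda)|\psi_0(\lambda+\delta)\rangle|^2=1-\chi(\lambda)\,\delta^2+O(\delta^3). \tag{6}$$

The FS with respect to $W$ is $\chi_{\rm F}=\chi/W_c^2$.

The scaling function will be the FS of the quartic oscillator $h_\tau=-\partial_y^2+y^4-\tau y^2$. In terms of its eigenvalues $\epsilon_n$ and eigenfunctions $\Psi_n$,

$$\Phi(\tau)=\sum_{n>0}\frac{|\langle\Psi_n|y^2|\Psi_0\rangle|^2}{(\epsilon_n-\epsilon_0)^2}. \tag{7}$$

This function is positive, and it is real analytic by standard perturbation theory [17].

The FS involves a derivative of the ground state, so convergence of ground states does not by itself determine it. The following lemma closes this gap. Throughout, $c$ and $C$ denote positive constants that do not vary along the sequence considered.

**Lemma 1.** *Take a sequence of finite systems with couplings $\lambda$, steps $\delta>0$ and energy scales $\sigma>0$. Suppose that*

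*(a) the gap of $H(\lambda)$ in the even sector is at least $c\sigma$;*

*(b) $E_0(\lambda+\delta)+E_0(\lambda-\delta)-2E_0(\lambda)\ge-C\sigma$.*

*Then $\delta^2\chi(\lambda)$ is bounded. If also $|\langle\psi_0(\lambda)|\psi_0(\lambda+\delta z)\rangle|^2\to F(z)$ for each $z\in[-1,1]$, then $\delta^2\chi(\lambda)\to-F''(0)/2$.*

*Proof.* In the even sector put

$$\mathcal A=\frac{H(\lambda)-E_0(\lambda)}\sigma,\qquad \mathcal B=\frac{\delta\,\partial_\lambda H-\frac12[E_0(\lambda+\delta)-E_0(\lambda-\delta)]}{\sigma}.$$

Since $H$ is affine in $\lambda$, (b) gives $\mathcal A\pm\mathcal B\ge-C$. Hence $(\mathcal A+1)^{-1/2}\mathcal B(\mathcal A+1)^{-1/2}$ is uniformly bounded. By (a), so is $(\mathcal A+1)(\mathcal A-E)^{-1}$ on the circle $|E|=c/2$.

The Neumann series for $(\mathcal A+z\mathcal B-E)^{-1}$ therefore converges on this circle for complex $z$ in a fixed disc. Integration over the circle gives a rank-one projection $P(z)$ that is holomorphic and uniformly bounded. For real $z$ no eigenvalue crosses the circle, so $P(z)$ projects onto $\psi_0(\lambda+\delta z)$.

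The squared overlap thus extends to the uniformly bounded holomorphic function $\langle\psi_0|P(z)|\psi_0\rangle=1-\delta^2\chi z^2+\cdots$. Cauchy's estimate and Vitali's theorem give the two claims. ∎

## IV. Scaling results

The three theorems hold for all $N,M,J,K$ and for the limit models. We write $\sim$ when the ratio of two quantities tends to one, and $\asymp$ when it stays between positive constants. The scaling variable is

$$\tau=(2L)^{2/3}(\lambda^2-1). \tag{8}$$

**Theorem 1 (scaling law).** *For every $\varepsilon>0$ there is an $\varepsilon'>0$, independent of $N,M,J,K$, such that $L>1/\varepsilon'$ and $|\lambda-1|<\varepsilon'$ imply*

$$\left|\frac{\chi(\lambda)}{4(2L)^{4/3}\,\Phi(\tau)}-1\right|\le\varepsilon . \tag{9}$$

*No bound on $\tau$ is assumed. The tails of the scaling function are*

$$\Phi(\tau)\sim\frac1{32\tau^2}\quad(\tau\to-\infty),\qquad \Phi(\tau)\sim\frac1{8\sqrt{2\tau}}\quad(\tau\to+\infty). \tag{10}$$

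**Theorem 2 (the two phases).** *Let $L\to\infty$ with $\lambda$ in a compact subset of $[0,\infty)\setminus\{1\}$. Then $\chi=O(1)$ for $\lambda<1$ and $\chi=O(L)$ for $\lambda>1$. If also $J/K\to0$, then*

$$\chi=\frac{\lambda^2}{8(1-\lambda^2)^2}+o(1)\qquad(\lambda<1), \tag{11}$$

$$\chi\sim\frac{(b\lambda^4+2a\lambda^2+b)^2}{2\lambda^4(a\lambda^2+b)^2(a+b\lambda^2)\sqrt{\lambda^4-1}}\qquad(\lambda>1). \tag{12}$$

**Theorem 3 (the peak).** *Fix $\Lambda>1$. Let $\chi_{\max}$ be the maximum of $\chi$ on $[0,\Lambda]$, and let $\lambda_{\max}$ be any point where it is attained.*

*(i) $\chi_{\max}$ is bounded on every family of systems on which $L$ is bounded.*

*(ii) If $L\to\infty$, then $\chi_{\max}\sim4(2L)^{4/3}\max\Phi$, and $\tau(\lambda_{\max})$ approaches the set of global maximizers of $\Phi$. This set is a finite subset of $(0,\infty)$. In particular, $\lambda_{\max}>1$ for large $L$, and $\lambda_{\max}-1\asymp L^{-2/3}$.*

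The effective sizes of the standard models are listed below. Here $\omega$ is the field frequency and $\omega_0$ the atomic splitting.

| Model | $L$ |
|---|---|
| One impurity, $K=NJ^a$ | $\sqrt{J^2+(NJ^a)^2}/(J+J^a)$ |
| Dicke | $N\sqrt{\omega^2+\omega_0^2}/\omega$ |
| Rabi | $\sqrt{\omega^2+\omega_0^2}/\omega$ |
| LMG | $N$ |

In the last two cases Eq. (8) agrees at large $L$ with the scaling variables of Refs. [13] and [10]. For $b=0$, Eqs. (11) and (12) reproduce the leading Holstein-Primakoff results of Ref. [5].

For one impurity with $K=NJ^a$, put $j=J/J^a$. Theorems 2 and 3 give

$$\chi_{\rm Fmax}\sim\frac{\max\Phi}{JJ^a}\left(\frac{2N}{1+j}\right)^{4/3},\qquad \lim_{N\to\infty}\frac\chi N=\frac{(j\lambda^4+2\lambda^2+j)^2}{4\lambda^4(\lambda^2+j)^2(1+j\lambda^2)\sqrt{\lambda^4-1}}\quad(\lambda>1). \tag{13}$$

Thus the peak has height of order $N^{\mu}$ with $\mu=4/3$. Its width and shift are of order $N^{-1/\nu}$ with $\nu=3/2$. Equations (11) and (13) diverge as $|\lambda-1|^{-\alpha_\mp}$ with $\alpha_-=2$ and $\alpha_+=1/2$.

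The analytic expressions of Ref. [4] are for $j=1$ and use half the normalization of Eq. (6). After this factor is restored, their leading terms agree with ours as $\lambda\to1$. At finite distance they must be multiplied by $4\lambda^2/(1+\lambda)^2$ below the transition and by $\sqrt{(1+\lambda^2)/(2\lambda^2)}$ above it.

The exponents in $N$ depend on how the impurity hopping is scaled. For one impurity with $K/J\propto N^q$ and $q>0$, we have $L\asymp N^{\min(q,1)}$. The exponents of $\chi(\lambda)$ are then

$$\mu=\tfrac43\min(q,1),\qquad 1/\nu=\tfrac23\min(q,1). \tag{14}$$

For $q\le0$ the peak stays bounded however many bosons there are.

## V. Analytic calculation of the scaling function

We first treat finite systems; Appendix B extends the results to the limit models. We argue along sequences with $\eta\to0$ and $|\lambda|$ bounded. Passing to subsequences, we may assume that every bounded parameter converges and that $\tau$ converges in $[-\infty,\infty]$. A limit proved along all such sequences holds uniformly.

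### A. Effective potential

The eigenvalues $x$ of $X$ lie on a lattice of spacing $d=s^{-1/2}$, with $|x|\le\sqrt s$. A state is a function $\psi(x)$ with values in the spin-$t$ space. Define

$$\kappa(x)=\sqrt{1-ax^2},\qquad \rho(x)=\sqrt{1+\lambda^2bx^2},\qquad \varphi(x)=\arctan(\lambda\sqrt b\,x).$$

We align the second spin with its local field by writing $\psi(x)=e^{-i\varphi(x)T_y}f(x)$. Even states satisfy $f(-x)=(-1)^{n_2}f(x)$.

The matrix element of $S_z$ between $x$ and $x+d$ is $\Gamma(x)=\frac s2\sqrt{1+a-ax(x+d)}$. With $\Delta\varphi=\varphi(x+d)-\varphi(x)$, the energy is exactly

$$Q[f]=\sum_x\Big\{\Gamma\,\big\|e^{-i\Delta\varphi\,T_y}f(x+d)-f(x)\big\|^2+\frac{\rho}{r}\langle f(x),n_2f(x)\rangle+(U+\zeta)\|f(x)\|^2\Big\}, \tag{15}$$

where

$$U=\frac{1-\kappa}a+\frac{1-\rho}b,\qquad \zeta=s\kappa-\Gamma(x)-\Gamma(x-d).$$

As a function of $w=x^2$ the potential $U$ is convex:

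$$U_w=\frac1{2\kappa}-\frac{\lambda^2}{2\rho},\qquad U_{ww}=\frac a{4\kappa^3}+\frac{\lambda^4b}{4\rho^3}. \tag{16}$$

Let $U_0,\kappa_0,\rho_0$ be the values at its minimum $w_0=x_0^2$, with $x_0\ge0$. For $\lambda^2\le1$ we have $x_0=0$, $\kappa_0=\rho_0=1$, $U''(0)=1-\lambda^2$ and $U\ge(1-\lambda^2)w/2$. For $\lambda^2>1$,

$$w_0=\frac{\lambda^4-1}{\lambda^2(a\lambda^2+b)},\quad \kappa_0^2=\frac{a+b\lambda^2}{\lambda^2(a\lambda^2+b)},\quad \rho_0=\lambda^2\kappa_0,\quad U''(x_0)=\frac{\lambda^4-1}{\lambda^4\kappa_0^3}. \tag{17}$$

Thus $\kappa_0\asymp\rho_0\asymp1$, and both are uniformly Lipschitz in $\lambda$.

For $|\lambda|\ge1/2$, Eq. (16) gives $U_{ww}\ge c\eta$ when $|w-w_0|\le1/\eta$. By convexity,

$$U-U_0\ge c\min\{\eta(w-w_0)^2,\;|w-w_0|\}. \tag{18}$$

For $|\lambda|<1/2$ the same bound follows from $U\ge3w/8$.

### B. Elimination of the second spin

We freeze the coefficients of Eq. (15) at $x_0$. Put

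$$g=\frac{\rho_0}r,\quad \beta=\frac{\lambda\sqrt r}{\rho_0^2},\quad \gamma=\sqrt{1+\frac{\kappa_0\beta^2}g},\quad m=\frac{\gamma^2}{\kappa_0},\quad e_*=\frac{g(\gamma-1)}2=\frac{\kappa_0\beta^2}{2(\gamma+1)}. \tag{19}$$

In both phases $\rho_0\ge1$ and $\kappa_0\beta^2\le r$. Hence $g\ge1$, $\gamma^2\le1+r^2$ and $e_*\le r/4$. As $\lambda\to1$, $m=1+r^2+o(1)$.

The reference energy and the gap scale are

$$E_*=U_0+e_*-\frac1{2\kappa_0},\qquad \sigma=\big(|\lambda^2-1|+\eta^{2/3}\big)^{1/2}.$$

Let $\hat f(p)$, $|p|\le\pi/d$, be the unitary lattice Fourier transform. The frozen energy, measured from $E_*$, is

$$\tilde Q[f]=\int\langle\hat f,(\mathcal T(p)-e_*)\hat f\rangle\,dp+\sum_x(U-U_0)\|f(x)\|^2, \tag{20}$$

$$\mathcal T(p)=\frac{\kappa_0}2Z^2+gn_2,\qquad Z=\frac2d\sin\frac{d(p-\beta\Pi)}2 .$$

It is accurate on the set $I=\{x:|w-w_0|\le2\eta^{-3/5}\}$.

**Lemma 2.** *(i) If $f$ is supported in $I$, and $\|f\|$ and $\tilde Q[f]$ are bounded, then $Q[f]-E_*\|f\|^2=\tilde Q[f]+o(\sigma)$.*

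*(ii) There is an even cutoff $\theta_1(x)$ supported in $I$ such that every normalized $f$ with $Q[f]\le E_*+C$ satisfies*

$$\|f-\theta_1f\|\to0,\qquad \tilde Q[\theta_1f]\le Q[f]-E_*+o(\sigma).$$

Next let $Y_\infty,\Pi_\infty$ be the oscillator quadratures, and let $P_t$ project the Fock space onto $n_2\le2t$. The oscillator version of $\mathcal T(p)$ is

$$\mathcal T_\infty(p)=\frac{\kappa_0}2(p-\beta\Pi_\infty)^2+gn_2 .$$

Completing the square shows that its lowest eigenvalue is $e_*+p^2/2m$. The eigenvector is $v_p=e^{i\xi pY_\infty}v_0$, where $\xi=\kappa_0\beta/(g\gamma^2)$ and $v_0$ is the normalized ground state of $Y_\infty^2+\gamma^2\Pi_\infty^2$. The next lemma shows that this remains accurate even for $t=1/2$.

**Lemma 3.** *For $p^2\le m$ the ground state of $\mathcal T(p)$ is $u_p=v_p+O(\eta)$. For all $|p|\le\pi/d$,*

$$\mathcal T(p)-e_*\ge\min\Big\{\frac{p^2}{2m},\frac15\Big\}+\frac15\big(1-|u_p\rangle\langle u_p|\big)\mathbf 1_{p^2\le m}-C\eta. \tag{21}$$

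*Moreover, the vector $\tilde v_p=P_t[1+i\xi d^{-1}\sin(pd)\,Y_\infty]v_0$ satisfies*

$$\langle\tilde v_p,(\mathcal T(p)-e_*)\tilde v_p\rangle\le\frac{p^2}{2m}+C(p^4+\eta). \tag{22}$$

Both lemmas are proved in Appendix A.

### C. Low-energy states

There are three regimes, each with a length $\ell$, a coordinate $y$ and a limiting potential $V$.

| Regime | $\ell$ | Coordinate | $V(y)$ |
|---|---|---|---|
| (C) $\tau$ has a finite limit | $(4/m\eta)^{1/6}$ | $x=\ell y$ | $y^4-\tau y^2+\frac14\max(\tau,0)^2$ |
| (N) $\tau\to-\infty$ | $[mU''(0)]^{-1/4}$ | $x=\ell y$ | $y^2$ |
| (B) $\tau\to+\infty$ | $[mU''(x_0)]^{-1/4}$ | $\lvert x\rvert=x_0+\ell y$ | $y^2$ |

In each regime $\ell^{-2}\asymp\sigma$, and bounded intervals of $y$ eventually lie in $I$. In (N), $\eta\ell^6\asymp|\tau|^{-3/2}\to0$. In (B), $x_0/\ell\asymp\tau^{3/4}\to\infty$. Taylor expansion in $w$ using Eq. (16) gives

$$2m\ell^2(U-U_0)\to V(y)\quad\text{locally uniformly}. \tag{23}$$

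Furthermore,

$$2m\ell^2(U-U_0)\ge cy^2-C\quad\text{on }I. \tag{24}$$

In (N) this follows from $U\ge(1-\lambda^2)w/2$. In (C) and (B) it follows from Eq. (18), where in (B) we use $|w-w_0|\ge x_0\ell|y|$ and $\eta x_0^2\ell^4\asymp1$.

**Proposition 4.** *In every regime $E_0=E_*+O(\sigma)$, and the even gap is at least $c\sigma$. If $\lambda\to1$ or $r\to0$, the rotated ground state is $h(x)v_0+o(1)$ in norm, up to a phase. Here $h$ is the normalized lattice sampling, in the coordinate $y$, of the ground state of $-\partial_y^2+V$.*

*Proof when $\lambda\to1$.* Here $\sigma\to0$ and $\ell\to\infty$.

*Upper bound.* Let $G$ be smooth, normalized and compactly supported, and even in (C) and (N). Let $h$ be its normalized sampling and $\nabla h$ the symmetric difference quotient. The even state

$$f=P_t\,[\,h+\xi(\nabla h)Y_\infty\,]\,v_0$$

is supported in $I$, has norm $1+o(1)$, and has Fourier transform $\hat h\tilde v_p$. Smoothness of $G$ gives $\int p^2|\hat h|^2=\ell^{-2}(\|G'\|^2+o(1))$ and $\int p^4|\hat h|^2=O(\ell^{-4})$. By Eqs. (22), (23) and Lemma 2(i),

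$$\limsup\,2m\ell^2\big(Q[f]-E_*\|f\|^2\big)\le\int\big(|G'|^2+V|G|^2\big)\,dy. \tag{25}$$

*Lower bound.* Let $f$ be even and normalized, with $Q[f]\le E_*+C\sigma$. Apply Lemma 2(ii) and insert Eq. (21) into $\tilde Q[\theta_1f]$. The momentum, projector and potential terms are nonnegative, so each is $O(\sigma)$.

The momentum term forces the Fourier transform to concentrate at $p=0$. The projector term then gives $\theta_1f=hv_0+o(1)$, where $h=\langle v_0,\theta_1f\rangle$ is an even scalar function. With $\mathcal E=\int\min\{p^2/2m,1/5\}|\hat h|^2dp$, we obtain

$$\mathcal E+\sum_x(U-U_0)|h|^2\le Q[f]-E_*+o(\sigma). \tag{26}$$

Regard $h$ as a step function $G(y)$, rescaled to preserve the norm. For a lattice translation $x'$,

$$|e^{ipx'}-1|^2\le\max\{2mx'^2,20\}\,\min\{p^2/2m,1/5\}.$$

For step functions, squared translation differences interpolate linearly between lattice translations. Therefore, uniformly for bounded $y'$,

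$$\|G(\cdot+y')-G\|^2\le\big(y'^2+o(1)\big)\,2m\ell^2\mathcal E \tag{27}$$

on every bounded interval of $y$. In (B) such an interval corresponds to two disjoint mirror windows, which contribute equally.

By Eqs. (24), (26), (27) and the Kolmogorov-Riesz theorem, a subsequence of $G$ converges in $L^2$ to a normalized function $G_\infty$. Pass to the limit in Eq. (27), divide by $y'^2$ and let $y'\to0$. Together with Eqs. (23) and (26), this gives

$$\int\big(|G_\infty'|^2+V|G_\infty|^2\big)\,dy\le\liminf\,2m\ell^2\big(Q[f]-E_*\big). \tag{28}$$

*Conclusion.* Apply Eq. (25) to two-dimensional spaces of test functions, and Eq. (28) to the span of the two lowest even eigenvectors. By the min-max principle, the two values of $2m\ell^2(E-E_*)$ converge to the two lowest eigenvalues of $-\partial_y^2+V$. This operator acts on even functions in (C) and (N), and on all functions in (B). Its ground state is nondegenerate, so Eq. (28) also identifies the limit of the ground state.

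*Proof when $\lambda^2$ stays away from $1$.* Now $\sigma\asymp\ell\asymp1$. The $Z^2$ term of Eq. (20) equals $\frac{\kappa_0}2\|Df\|^2$, where

$$Df(x)=\frac{e^{-id\beta\Pi}f(x+d)-f(x)}d .$$

If $\|f\|$ and $\tilde Q[f]$ are bounded, then $\|Df\|=O(1)$ and $\langle n_2\rangle=O(r)$. By Eq. (5), $Df$ differs from the ordinary difference quotient by at most $|\beta|\,\|\Pi f\|=O(\sqrt r)$ in norm. These bounds, Eq. (24) and Lemma 2(ii) make the low-energy states precompact as Fock-space-valued functions of $y$.

If $r\to0$, their limits lie in $n_2=0$. Also $v_0\to|0\rangle$, $e_*\to0$ and $m\kappa_0\to1$. Weak lower semicontinuity gives Eq. (28), and the trial states $h|0\rangle$ give Eq. (25). The conclusion follows as before.

If $r$ has a positive limit, then $t\to\infty$. On smooth compactly supported functions with finitely many Fock components, $D$ and $D^\dagger$ converge strongly to $\partial_x-i\beta\Pi_\infty$ and its adjoint. These functions serve as trial states and identify the weak limit of $Df$. The same min-max argument then applies with the limit operator

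$$\mathcal T_\infty(-i\partial_x)-e_*+\tfrac12U''(x_0)(x-x_0)^2 .$$

Up to a constant this is a positive definite quadratic Hamiltonian, so it has a nondegenerate ground state and a gap. ∎

### D. Proof of the theorems

Take $\lambda\ge0$. In Lemma 1 we choose

$$\delta=\tfrac12(2L)^{-2/3}\ \text{ in (C)},\qquad \delta=\tfrac12(1-\lambda)\ \text{ in (N)},\qquad \delta=\ell/x_0'\ \text{ in (B)},$$

where, by Eq. (17),

$$x_0'=\frac{dx_0}{d\lambda}=\frac{b\lambda^4+2a\lambda^2+b}{\lambda^2(a\lambda^2+b)^{3/2}\sqrt{\lambda^4-1}}. \tag{29}$$

In (B), $\delta/(\lambda-1)\asymp\tau^{-3/4}\to0$. In all cases the couplings $\lambda'=\lambda+\delta z$, $|z|\le1$, therefore belong to the same regime as $\lambda$, with comparable $\sigma$. Direct substitution gives $\delta\le C\sigma^2$ and $\delta(x_0+\ell)\le C\sigma^{3/2}$. In (C) and (B) it also gives $\delta^2/\eta\le C\sigma$.

Hypothesis (a) is part of Proposition 4. For (b), that proposition lets us replace $E_0$ by $E_*$. The term $e_*-1/(2\kappa_0)$ is uniformly Lipschitz and contributes $O(\delta)$ to the second difference. The term $U_0$ vanishes in (N). Otherwise $dU_0/d\lambda=-\lambda w_0/\rho_0$ has Lipschitz constant $O(1/\eta)$, so $U_0$ contributes $O(\delta^2/\eta)$. Thus (b) holds and $\chi=O(\delta^{-2})$, which proves the two bounds in Theorem 2.

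Now suppose $\lambda\to1$ or $r\to0$. The rotation angles at $\lambda$ and $\lambda'$ differ by at most $\delta\sqrt b\,|x|$. The relative rotation therefore changes $hP_tv_0$ in norm by at most

$$C\delta\sqrt r\,(x_0+\ell)\le C\sqrt r\,\sigma^{3/2}\to0 .$$

The vectors $v_0$ at the two couplings also have the same limit. Hence $F(z)$ is the squared overlap of the scalar profiles in Proposition 4.

*Regime (C).* Here $\tau(\lambda')=\tau+z+o(1)$, so $F(z)=|\langle\Psi_0(\tau)|\Psi_0(\tau+z)\rangle|^2$. Lemma 1 gives

$$\chi\sim4(2L)^{4/3}\Phi(\tau). \tag{30}$$

*Regime (N).* The profiles are centered Gaussians, so $F=\lim2\ell\ell'/(\ell^2+\ell'^2)$ with $(\ell/\ell')^4\sim(1-\lambda'^2)/(1-\lambda^2)$. Lemma 1 gives

$$(1-\lambda^2)^2\chi=\lambda^2/8+o(1). \tag{31}$$

*Regime (B).* The Gaussians have asymptotically equal widths, and their centers differ by $\ell(z+o(1))$. Thus $F(z)=e^{-z^2/2}$ and

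$$\chi\sim\frac{x_0'^2}{2\ell^2}=\frac12\sqrt{mU''(x_0)}\;x_0'^2 . \tag{32}$$

By Eqs. (17), (19) and (29), this is $\gamma$ times the right side of Eq. (12). Since $\gamma\to1$ when $r\to0$, Eqs. (31) and (32) complete the proof of Theorem 2.

When $\lambda\to1$ with arbitrary $r$, the same two equations read

$$\chi\sim\frac{4(2L)^{4/3}}{32\tau^2}\ \text{ in (N)},\qquad \chi\sim\frac{L}{\sqrt{\lambda^4-1}}\sim\frac{4(2L)^{4/3}}{8\sqrt{2\tau}}\ \text{ in (B)}. \tag{33}$$

Take any sequence $\tau_i\to\pm\infty$. By Eq. (30), for each $i$ there is a system with $\tau=\tau_i$, $L>i$ and $|\lambda-1|<1/i$ for which Eq. (9) holds with $\varepsilon=1/i$. These systems form a sequence in regime (N) or (B), so Eq. (33) proves Eq. (10). Equations (10), (30) and (33) then show that $\chi\sim4(2L)^{4/3}\Phi(\tau)$ along every sequence with $L\to\infty$ and $\lambda\to1$. This is Theorem 1.

For Theorem 3(ii), Theorem 2 forces $\lambda_{\max}\to1$, because $\chi(1)\asymp L^{4/3}$. Theorem 1 then gives the peak height and $\Phi(\tau(\lambda_{\max}))\to\max\Phi$. Since $\Phi$ is positive, analytic and vanishes at infinity, it has finitely many global maximizers. Appendix C shows that they are positive. Theorem 3(i) is proved in Appendix B. ∎

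## VI. Summary and discussion

The impurity, Dicke, Rabi and LMG models share the entire leading critical FS, including its amplitude, once their size is measured by $L$. This size has a simple origin. The anharmonicities of the two species add to give the quartic potential $\eta x^4/8$. Their inertias add to give the mass $1+r^2$, which an adiabatic treatment would replace by $1$.

For the measurement interpretation, a large meter is not enough to produce a sharp transition. One impurity with fixed hopping has bounded $L$ as $N\to\infty$, so its FS stays finite. A divergence requires either that its hopping grow relative to that of the bosons or that the number of impurities grow.

We have not estimated the rate of convergence in Theorem 1, evaluated $\max\Phi$ numerically, or shown that $\Phi$ has only one maximizer. The last two questions now concern only the parameter-free function (7).

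## Appendix A: Steps for the elimination of the second spin

### Proof of Lemma 2

On $I$, and within one lattice step of it, $a|w-w_0|$ and $b|w-w_0|$ are $O(\eta^{2/5})$. Also $|xd|\le1$ on the whole lattice. Therefore, up to relative errors $O(\eta^{2/5})$,

$$\Gamma=\frac{\kappa_0}{2d^2},\qquad \frac\rho r=g,\qquad \Delta\varphi\,T_y=d\beta\Pi,\qquad \zeta=-\frac1{2\kappa_0}.$$

The third relation uses $\varphi'=\lambda\sqrt b/\rho^2$. The fourth follows by expanding the square roots in

$$\Gamma(x)+\Gamma(x-d)=\frac s2\sum_\pm\sqrt{\kappa^2+a\pm axd}=s\kappa+\frac1{2\kappa}+O(a).$$

Replacing the rotation angle costs

$$d^{-1}\big\|(e^{-i\Delta\varphi T_y}-e^{-id\beta\Pi})f\big\|\le C\eta^{2/5}\|\Pi f\|.$$

Write $\mathcal T[f]=\int\langle\hat f,\mathcal T\hat f\rangle dp$. Equation (5) and $g\ge1$ give $\|\Pi f\|^2\le2\mathcal T[f]+\|f\|^2$. For $f$ supported in $I$ it follows that

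$$\big|Q[f]-E_*\|f\|^2-\tilde Q[f]\big|\le C\eta^{2/5}\big(\mathcal T[f]+\|f\|^2\big). \tag{A1}$$

Since $\sigma\ge\eta^{1/3}$, this proves (i).

For (ii) we use a discrete form of IMS localization [18]. Take fixed smooth functions $\theta_1,\theta_2$ of $\eta^{3/5}(w-w_0)$ with $\theta_1^2+\theta_2^2=1$. Choose $\theta_1=1$ for $|w-w_0|\le\eta^{-3/5}$ and $\theta_1=0$ outside $I$. Expanding Eq. (15) gives

$$\sum_iQ[\theta_if]-Q[f]=\sum_{x,i}\Gamma(x)\,[\theta_i(x+d)-\theta_i(x)]^2\,\mathrm{Re}\langle e^{-i\Delta\varphi T_y}f(x+d),f(x)\rangle .$$

Because $w_0\le C\sigma^2/\eta$, the right side is bounded in modulus by

$$C\eta^{6/5}(w_0+\eta^{-3/5})\le C(\sigma^2\eta^{1/5}+\eta^{3/5})=o(\sigma).$$

Concavity of the square root gives $\zeta\ge s\kappa-\sqrt{s^2\kappa^2+s}\ge-\min\{1/(2\kappa),\sqrt s\}$ everywhere. Where $\kappa\ge\kappa_0/2$, we thus have $\zeta\ge-C$. Where $\kappa<\kappa_0/2$, we have $w-w_0\ge cs$. There Eq. (18) and $\eta s\ge1$ give $U-U_0\ge cs$, which dominates $\sqrt s$.

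It follows from Eq. (18) that $U+\zeta-E_*\ge c\eta^{-1/5}$ on the support of $\theta_2$. On $I$ the same quantity is at least $-C$. The assumption $Q[f]\le E_*+C$ now gives $\|\theta_2f\|^2=O(\eta^{1/5})$ and

$$Q[\theta_1f]-E_*\|\theta_1f\|^2\le Q[f]-E_*+o(\sigma).$$

Equation (A1) shows first that $\mathcal T[\theta_1f]$ is bounded, and then that (ii) holds. ∎

### Proof of Lemma 3

*Small momenta.* Let $p^2\le m$. The Gaussian $v_p$ depends smoothly on $\gamma-1=O(r^2)$ and $\xi p=O(r^{3/2})$, and it equals $|0\rangle$ when both vanish. Thus $\|(n_2+1)^k(v_p-|0\rangle)\|\le C_kr^{3/2}$ for every $k$.

Extend $\Pi$ by zero to the Fock space. The only matrix elements of $\Pi-\Pi_\infty$ join $n$ and $n+1$, and their modulus is at most $n\sqrt{n+1}/2t$. In particular $(\Pi-\Pi_\infty)|0\rangle=0$. Hence

$$\|(\Pi-\Pi_\infty)v_p\|\le\frac{Cr^{3/2}}t,\qquad \|(\Pi^2-\Pi_\infty^2)v_p\|\le\frac Ct,\qquad \|(1-P_t)v_p\|\le\frac{Cr^{3/2}}t .$$

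We also have $|Z^2-(p-\beta\Pi)^2|\le d^2(p-\beta\Pi)^4/12$, with $\beta^2\le Cr$ and $d^2+r/t=\eta$. Therefore $P_tv_p$ has norm $1-O(\eta)$, and

$$\big\|(\mathcal T(p)-e_*-p^2/2m)P_tv_p\big\|\le C\eta. \tag{A2}$$

So $\mathcal T(p)$ has an eigenvalue within $O(\eta)$ of $e_*+p^2/2m\le3/4$. Its second eigenvalue is at least $1$, because $\mathcal T(p)\ge n_2$. The eigenvalue just found is thus the lowest, the gap exceeds $1/5$ for small $\eta$, and $u_p=v_p+O(\eta)$. This proves Eq. (21) for $p^2\le m$.

*Large momenta.* Let $p^2>m$, and let $u$ be a unit vector with $\langle u,\mathcal Tu\rangle\le1/2$. Then $\bar n=\langle u,n_2u\rangle\le1/2$. Taylor's theorem gives

$$\big|Z-\hat p+\beta\cos(pd/2)\,\Pi\big|\le Cd\,\Pi^2,\qquad \hat p=\frac2d\sin\frac{pd}2 .$$

By Eq. (5), $|\langle u,\Pi u\rangle|\le\sqrt{2\bar n}$. Taking expectations and applying the Cauchy-Schwarz inequality,

$$|\hat p|-Cd\le\|Zu\|+|\beta|\sqrt{2\bar n}\le\Big(\frac2{\kappa_0}+\frac{2\beta^2}g\Big)^{1/2}\langle u,\mathcal Tu\rangle^{1/2}=\sqrt{2m\langle u,\mathcal Tu\rangle}.$$

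Since $|\hat p|\ge\sqrt m-Cd^2$, we obtain $\mathcal T(p)\ge\frac12-Cd\ge e_*+\frac15$. This completes Eq. (21).

*Trial vector.* For $p^2\le m$, Taylor expansion gives $\|(n_2+1)^{1/2}(\tilde v_p-P_tv_p)\|\le Cr^{3/2}p^2$. Also $\mathcal T(p)\le C(n_2+1)/r$. Expanding the quadratic form about $P_tv_p$ and using Eq. (A2) gives Eq. (22).

For $p^2>m\ge1$, use $Z^2\le2p^2+2\beta^2\Pi^2$, $\|\tilde v_p\|^2\le Cp^2$ and $\langle\tilde v_p,n_2\tilde v_p\rangle\le Cr^3p^2$. The left side of Eq. (22) is then at most $Cp^4$. ∎

## Appendix B: Limit models and bounded effective size

Allow $s=\infty$, $t=\infty$ and $r=0$, so that $(1/s,1/t,r)$ ranges over a compact set. We show that $\chi$ is jointly continuous in these parameters and $\lambda$ wherever $\eta>0$. Finite systems are dense, so it suffices to take a sequence of finite systems converging to such a point.

Either $s$ is eventually constant, or $t$ is eventually constant and $r\ge c$. In the first case Eq. (5) gives

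$$\frac{|\lambda|}{\sqrt r}\,|\langle\psi,XY\psi\rangle|\le\sqrt2\,|\lambda|\,\|X\psi\|\,\langle\psi,n_2\psi/r\rangle^{1/2}, \tag{B1}$$

with $X$ bounded. The second case is the same with the spins interchanged. In both, $H\ge\frac12(n_1+n_2/r)-C$, so normalized states of bounded energy are precompact.

Suppose $r$ has a positive limit. Along a convergent sequence of such states the interaction energy converges, because one factor converges strongly and the other weakly. The terms $n_1$ and $n_2/r$ are lower semicontinuous. Vectors with finitely many Fock components give the matching upper bound on the ground energy.

Suppose instead $r\to0$. The limit states have $n_2=0$, and Eq. (B1) gives $H\ge n_1-\lambda^2X^2/2$. The trial vectors $\psi\otimes|0\rangle+\lambda\sqrt{r/2}\,X\psi\otimes|1\rangle$ attain this bound in the limit.

Each limit Hamiltonian has a nondegenerate even ground state. For $\lambda>0$ this follows from the Perron-Frobenius theorem in the $(n_1,n_2)$ basis. Negative $\lambda$ is unitarily equivalent, and $\lambda=0$ is trivial. Ground energies and ground states therefore converge. The even gap stays bounded below, since otherwise the limit would have two orthogonal even ground states. Lemma 1 with $\delta=\sigma=1$ now gives the convergence of $\chi$.

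Continuity extends the uniform estimates of Theorems 1 and 2, and hence Theorem 3(ii), to the limit models. Finally, bounded $L$ means $\eta\ge c$. The set $\{\eta\ge c,\ 0\le\lambda\le\Lambda\}$ is compact, so $\chi$ is bounded on it. This proves Theorem 3(i). ∎

## Appendix C: Position of the peak

We show that $\Phi(\tau)<0.02$ for $\tau\le0$, whereas $\max\Phi>0.02$. Define

$$\Sigma_k=\sum_{n>0}(\epsilon_n-\epsilon_0)^k|\langle\Psi_n|y^2|\Psi_0\rangle|^2,\qquad R(\tau)=\langle y^2\rangle=-\epsilon_0'(\tau).$$

Only even $n$ contribute. We have $\Phi=\Sigma_{-2}$ and $R'=2\Sigma_{-1}>0$. The double-commutator sum rule gives $\Sigma_1=4R$.

Let $\tau\le0$ and $\Omega=\sqrt{2-\tau}$. The inequality $y^4\ge2y^2-1$ gives $\epsilon_2\ge5\Omega-1$. A Gaussian trial state with $\langle y^2\rangle=1/(2\Omega)$ gives $\epsilon_0\le\Omega-1/\Omega+3/(4\Omega^2)$. The difference of these bounds increases with $\Omega\ge\sqrt2$, so $\epsilon_2-\epsilon_0>4.98$.

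At $\tau=0$ the same trial state gives $\epsilon_0<1.083$, and the virial theorem gives $\langle y^4\rangle=\epsilon_0/3$. Thus $R(\tau)\le R(0)<0.61$, and

$$\Phi(\tau)\le\frac{4R}{(\epsilon_2-\epsilon_0)^3}<\frac{2.44}{4.98^3}<0.02\qquad(\tau\le0).$$

Suppose that $\Phi\le0.02$ also on $[0,18]$. Hölder's inequality $\Sigma_{-1}\le\Sigma_{-2}^{2/3}\Sigma_1^{1/3}$ then gives

$$(R^{2/3})'\le\tfrac43\,(4\times0.02^2)^{1/3}<0.16 .$$

Since $R(0)^{2/3}<0.72$, it follows that

$$\epsilon_0(0)-\epsilon_0(18)\le\int_0^{18}(0.72+0.16\tau)^{3/2}d\tau<2.5\times3.6^{5/2}<62 .$$

However, $\epsilon_0(0)>0$, and a Gaussian centered at $y=3$ with position variance $1/12$ gives $\epsilon_0(18)\le-75+1/48$. The difference therefore exceeds $74$, a contradiction. Every global maximizer of $\Phi$ is thus positive. ∎
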